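\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\Vab}{V_{\mathrm{ab}}}
\newcommand{\Vhol}{V_{\mathrm{hol}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
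\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Incidence Variety for $d$-differentials in arbitrary genus]{The Incidence Variety Compactification of strata of $d$-differentials in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 1$ and $g\geq 0$, and let $\kappa\in\Z^n$ have sum $d(2g-2)$. We construct an explicit ideal sheaf on the closure in $\Mb_{g,n}$ of the stratum of $d$-differentials of type $\kappa$, and prove that its blow-up, without normalization, is the incidence variety compactification. This extends a theorem of Nguyen from genus $0$ to all genera and all signatures. We also determine the local structure: up to smooth factors, every analytic branch of the incidence variety is a branch of an explicit variety attached to a twisted dual graph. In genus $0$ the incidence variety is a local complete intersection, and we decide when it is normal or smooth. In every positive genus it can fail to be Cohen--Macaulay, and it need not be the blow-up of any monomial ideal.
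\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statements of the main results}
Fix integers $d\geq1$, $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and a vector $\kappa=(k_1,\dots,k_n)\in\Z^n$ with sum $d(2g-2)$. No lower bound is imposed on the $k_i$. Let $\pi:\Cc\to\Mb_{g,n}$ be the universal curve, with marked sections $x_1,\dots,x_n$ and relative dualizing sheaf $\omega$. Put
\[
L:=\omega^{\otimes d}\Big(-\sum_i k_ix_i\Big),\qquad
\Hb:=\pi_*\,\omega^{\otimes d}\Big(\sum_i l_ix_i\Big),\qquad l_i:=\max(d-1,-k_i).
\]
The stratum $\Omega^d\Mod_{g,n}(\kappa)$ parametrizes smooth pointed curves with a $d$-differential $q$ of divisor $\sum k_ix_i$, that is, with a trivialization $q$ of $L$. Its projectivization $X^*$ embeds in $\Mod_{g,n}$, and also in the bundle of lines $\Pb\Hb$. We write
\[
X:=\Mb_{g,n}(\kappa)\subset\Mb_{g,n},\qquad Y:=\Pb\Omega^d\Mb_{g,n}(\kappa)\subset\Pb\Hb
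\]
for the two closures, with their reduced structures, and $\hat p:Y\to X$ for the projection. The space $Y$ is the \emph{Incidence Variety Compactification} of \cite{Gen,BCGGM1,BCGGM2}.

For $g=0$, $d\geq2$ and $k_i>-d$, Nguyen \cite{Ng1} proved that $Y$ is the blow-up of $X=\Mb_{0,n}$ along an ideal generated by explicit monomials in the node parameters. He raised the question of higher genus, where neither a global nor a local description of $Y$ was available. We give both.

Let $\xx=(C,x_1,\dots,x_n)\in\Mb_{g,n}$, and let $\Uc$ be the base of a Kuranishi family at $\xx$, with fibers $C_b$. We shrink $\Uc$ whenever needed, and keep the names $\Cc,X,Y$ for the pull-backs to $\Uc$. Sections of $\pi$ are always assumed to avoid the nodes.

Let $N$ be a line bundle of relative degree $g-1$ over $\Uc$. If $A$ is a sum of disjoint sections with $H^1(C,N(A))=0$, the evaluation map $\pi_*N(A)\to\pi_*(N(A)|_A)$ is given by a square matrix. Its determinant $\theta(N)$ generates the zeroth Fitting ideal of $R^1\pi_*N$, so it is well defined up to a unit. Choose sections $p_1,\dots,p_g,s_1,\dots,s_m$, disjoint from each other and from the $x_i$, such that, with $D:=p_1+\dots+p_g$,
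\begin{equation}\label{eq:choice}
H^0(C,\omega(-D))=0,\qquad H^0(C,L(-s_1-\dots-s_m))=0 .
\end{equation}
They can be picked one at a time, each lowering the relevant $h^0$ by one. Let $\Ic_\Uc\subset\Oc_{X\cap\Uc}$ be the ideal generated by
\begin{equation}\label{eq:gen}
\vartheta_j:=\theta\big(L(D-s_j)\big)\cdot\theta\big(L^{-1}(D-x_1)\big),\qquad j=1,\dots,m.
\end{equation}

On each branch of $X$ this ideal turns out to be monomial. Let $\Gamma$ be the dual graph of $C$, with vertex set $V$ and edge set $E$, and let $C_v$ be the normalization of the component $v\in V$. An edge is a pair of half-edges $e=\{h,\bar h\}$, and a half-edge $h$ corresponds to a point $o_h\in C_{v(h)}$. Near the node $e$ the family has an equation $z_hz_{\bar h}=t_e$. We also write $t_h=t_{\bar h}=t_e$.

For $b\in X^*\cap\Uc$, let $w_h(b)$ be the winding number of $q/(dz_h/z_h)^d$ along a circle $|z_h|=\mathrm{const}$. Then $w_{\bar h}(b)=-w_h(b)$. Let $X_w^*$ be the locus where these numbers take given values $w=(w_h)$, and let $X_w$ and $Y_w$ be its closures in $X$ and $Y$. Winding numbers are locally constant. Hence, near $\xx$, each $X_w$ is a union of branches of $X$, and finitely many $X_w$ cover $X$.

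Let $v_*$ be the vertex carrying $x_1$. For $v\in V$ choose a simple path $\gamma_v$ from $v_*$ to $v$, recorded as the set of half-edges through which it leaves the vertices. Define the monomial
\[
t^{\beta_v}:=\prod_{e=\{h,\bar h\}\in E}t_e^{w_h^2}\cdot\prod_{h\in\gamma_v}t_h^{w_h}.
\]

\begin{Theorem}\label{th:main}
For all $d$, $g$ and $\kappa$ the following hold.
\begin{itemize}
\item[(i)] The ideals $\Ic_\Uc$ do not depend on the choices, and glue to an ideal sheaf $\Ic\subset\Oc_X$ which is the unit ideal on $X^*$.
\item[(ii)] The projection $\hat p:Y\to X$ is the blow-up of $X$ along $\Ic$. If $\Ec$ is the exceptional divisor and $\langle\,,\rangle$ is the Deligne pairing, then
\[
\Oc_{\Pb\Hb}(-1)|_Y\simeq\hat p^*\langle L,L(x_1)\rangle\otimes\Oc(\Ec).
\]
In particular, with $\kappa_1$ the Arbarello--Cornalba class, the class of the tautological bundle is
\[
\hat p^*\Big(d^2\kappa_1-\sum_{i=1}^n(k_i+d)^2\psi_i+(k_1+d)\psi_1\Big)+\Ec .
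\]
\item[(iii)] Near $\xx$, the ideal $\Ic\cdot\Oc_{X_w}$ is generated by the monomials $t^{\beta_v}$, $v\in V$.
\end{itemize}
\end{Theorem}

\begin{Remark}
In genus $0$ only one $w$ occurs near each point. Crossing an edge multiplies $t^{\beta_v}$ and the corresponding monomial of \cite{Ng1} by the same factor $t_h^{w_h}$. So $\Ic$ is Nguyen's ideal times an invertible sheaf, and the two blow-ups agree.
\end{Remark}

Our second result describes $X_w$ and $Y_w$ themselves. A \emph{twist} at $\xx$ is a family of integers $w=(w_h)$ with $w_{\bar h}=-w_h$ such that every $C_v$ carries a $d$-differential $\eta_v$ with
\[
\operatorname{div}(\eta_v)=\sum_{x_i\in C_v}k_ix_i+\sum_{v(h)=v}(w_h-d)\,o_h .
\]
Fix such differentials. Let $\Vab$ be the set of vertices $v$ for which $\eta_v$ is the $d$-th power of a meromorphic $1$-form without poles at the $x_i$. Let
\[
R:=\{h:\ w_h\leq0,\ d\mid w_h\}.
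\]
Whenever $d\mid w_h$, fix a $d$-th root of $\eta_{v(h)}$ near $o_h$. At a vertex of $\Vab$ we require these roots to come from one global root. For $h\in R$, let $\rho_h^0$ be the residue at $o_h$ of the chosen root.

In the variables $(t,\rho,[y])\in\C^E\times\C^R\times\Pb(\C^V)$, consider the equations
\begin{align}
y_{v(\bar h)}&=t_h^{w_h}\,y_{v(h)} &&\text{if } w_h>0,\label{eq:vert}\\
(-\rho_{\bar h})^d\,y_{v(\bar h)}&=\rho_h^d\,y_{v(h)} &&\text{if } w_h=0,\label{eq:hor}\\
\sum_{v(h)=v,\ w_h\leq0}\rho_h&=\sum_{v(h)=v,\ w_h>0}t_h^{w_h/d}\rho_{\bar h} &&\text{if } v\in\Vab.\label{eq:res}
\end{align}
Let $\Ys_w^*$ be the set of solutions with all $t_e$ and all $y_v$ non-zero. Let $\Ys_w$ be its closure, and let $\Xs_w$ be the image of $\Ys_w$ in $\C^E\times\C^R$. These reduced varieties depend only on the discrete data $(d,\Gamma,w,\Vab)$.

\begin{Theorem}\label{th:local}
If $\xx\in X_w$, then $w$ is a twist at $\xx$. For every twist $w$ at $\xx$ there are an integer $\nu\geq0$ and an isomorphism of (possibly empty) analytic germs
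\[
\big(X_w\times\C^V,(\xx,0)\big)\simeq\big(\Xs_w\times\C^\nu,(0,\rho^0,0)\big)
\]
which lifts to an isomorphism between their preimages in $Y_w\times\C^V$ and $\Ys_w\times\C^\nu$. It preserves each $t_e$ up to a unit. The point $(0,\rho^0,[y])\in\Ys_w$ corresponds to the differential equal to $y_v\eta_v$ on each $C_v$.
\end{Theorem}

\begin{Remark}
Every branch of $Y$ lies in some $Y_w$, so the theorem describes all the branches. The way different $Y_w$ meet is recorded by $\Ic$, not by the models. Passing to the closure $\Ys_w$ may add equations to \eqref{eq:vert}--\eqref{eq:res}, see \S\ref{sec:example}; we do not list generators of its ideal in general.
\end{Remark}

A \emph{boundary divisor} of $Y$ is an irreducible component of $Y'\setminus X^*$, where $Y'$ is an irreducible component of $Y$. It has codimension one in $Y'$, because the boundary is locally defined by $\prod t_e=0$. Call a point $(\xx,[q])\in\Pb\Hb$ \emph{rigid} if there are a twist $w$, differentials $\eta_v$ as above and a partition $V=V^+\sqcup V^-$ such that:
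\begin{itemize}
\item every edge has a half-edge $h$ with $w_h>0$, $v(h)\in V^+$ and $v(\bar h)\in V^-$;
\item $q=\eta_v$ on $C_v$ for $v\in V^+$, and $q=0$ on $C_v$ for $v\in V^-$;
\item for some $d$-th roots of unity $\zeta_h$, the solutions $\lambda\in\C^{V^-}$ of
\begin{equation}\label{eq:rigid}
\sum_{v(h)=v}\zeta_h\,\rho^0_{\bar h}\,\lambda_{v(\bar h)}=0\qquad(v\in V^+\cap\Vab)
\end{equation}
form a line which is not contained in a coordinate hyperplane.
\end{itemize}

\begin{Corollary}\label{cor:bdry}
If the general curve of a boundary divisor has more than one node, then rigid points are dense in this divisor. Conversely, every rigid point lies on a boundary divisor whose general curve has the same dual graph.
\end{Corollary}

In genus $0$ the system \eqref{eq:rigid} is empty, so the last condition says that $|V^-|=1$. This gives the star-shaped graphs of \cite[Th.~1.1(iii)]{Ng1}.

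It is natural to ask whether the determinants \eqref{eq:gen} can be replaced by monomials, as in genus $0$. The last theorem answers this question, and compares the singularities in genus $0$ with those in higher genus. When $g=0$, put $w(I):=-d-\sum_{i\in I}k_i$ for $I\subset\{1,\dots,n\}$, and call $I$ \emph{heavy} if $2\leq|I|\leq n-2$ and $w(I)>0$.

\begin{Theorem}\label{th:sing}\hfill
\begin{itemize}
\item[(a)] If $g=0$, then $Y$ is a local complete intersection. It is normal if and only if $\min(w(I),w(J))=1$ for all disjoint heavy sets $I,J$. It is smooth if and only if every heavy set $I$ which is disjoint from another heavy set satisfies $w(I)=1$ and contains no smaller heavy set.
\item[(b)] For all $d,g,\kappa$ there is an ideal sheaf $\Jc$ on $\Mb_{g,n}$, locally generated by explicit monomials in the $t_e$, such that the identity of $X^*$ extends to a finite unramified morphism $\mathrm{Bl}_{\Jc}X\to Y$.
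\item[(c)] For all $g\geq1$ and $d\geq1$ there is a signature $\kappa$, with all $k_i\geq-1$, with the following two properties. The space $Y$ is not Cohen--Macaulay. The identity of $X^*$ does not extend to a homeomorphism between $Y$ and the blow-up of $X$ along any ideal locally generated by monomials in the $t_e$.
\end{itemize}
\end{Theorem}

\subsection{Motivations and related works}
Incidence varieties are used to compute cohomology classes and volumes of strata \cite{Sau1,Sau2,Ng2}. Their points were characterized in \cite{BCGGM1,BCGGM2} by means of level graphs and the global residue condition. That characterization is set-theoretic and does not give the local rings. Our proofs do not use it.

After \cite{Ng1}, the closest global results are due to Chen, Grushevsky, Holmes, M\"oller and Schmitt \cite{CGHMS}. They recover Nguyen's theorem, and present the space of multi-scale differentials \cite{BCGGM3} as a normalized blow-up of $\Mb_{0,n}$ in genus $0$, and of the normalization of $Y$ in any genus. Theorem~\ref{th:main} treats the remaining step $Y\to X$. The smoothness of the genus $0$ multi-scale spaces, which differ from $Y$ in general, is studied by Devkota \cite{Dev}.

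Several ingredients of Theorem~\ref{th:local} have antecedents. Binomial relations such as \eqref{eq:vert} underlie the resolutions of the Abel--Jacobi section in \cite{Hol,MW}. Holmes and Schmitt \cite{HS} differentiate this section and compute the local rings of the double ramification locus at its generic points. Lemma~\ref{lm:subm} adapts the tangent space computations of \cite{BCGGM2,HS}. Linear and binomial equations for subvarieties of the multi-scale space appear in \cite{BDG}. For $d=1$, Grushevsky, Holmes and M\"oller \cite{GHM} cut out the multi-scale space inside the space of rubber differentials by relations among periods of vanishing cycles, and \eqref{eq:res} is of the same nature. What is new in Theorem~\ref{th:local} is a normal form for the unnormalized closures $X$ and $Y$, at every point and for every $d$, with no level structure.

For $d=1$ the boundary divisors were determined by Sauvaget \cite[\S4]{Sau1}; see also \cite{Sau2} for $d>1$. We include Corollary~\ref{cor:bdry} to complete the parallel with \cite{Ng1}, and to show how such a criterion is read off from the local model. Lemma~\ref{lm:det} is a form of the classical relation between determinants of cohomology and the Deligne pairing \cite[Ch.~XIII]{ACG}.

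\subsection{Organization}
The first two parts of Theorem~\ref{th:main} are proved in \S\ref{sec:blowup}. In \S\ref{sec:near} we extend the differentials $\eta_v$ to nearby curves, and deduce the third part. In \S\ref{sec:eq} we use their periods as coordinates to prove Theorem~\ref{th:local}. Corollary~\ref{cor:bdry} is proved in \S\ref{sec:bdry}, and Theorem~\ref{th:sing} in \S\ref{sec:sing}.

\section{Blow-up of $\Mb_{g,n}(\kappa)$}\label{sec:blowup}
Everything in this section can also be done over an \'etale neighborhood of $\xx$, so the resulting objects are algebraic. Throughout the paper, $f\doteq f'$ means that $f=uf'$ with $u$ holomorphic and nowhere zero on $\Uc$.

\subsection{The generators on the open stratum}
A \emph{horizontal divisor} is an integral combination $G=\sum n_ss$ of sections of $\pi$. Fix a frame of $s^*L$ for each section $s$ that occurs. If $q$ trivializes $L$ on $C_b$, put
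\[
q(G):=\prod_s q(s)^{n_s}\in\C^* .
\]
If $\deg G=0$, this number is unchanged by scaling $q$, and defines a function on $X^*\cap\Uc$.

There is a horizontal divisor $G_L$ with $L\simeq\Oc(G_L)$. Indeed, write $L$ as a quotient of two sufficiently ample bundles, and extend a general section of each from $C$ to $\Cc$. The aim of this subsection is the following formula.

\begin{Proposition}\label{prop:theta}
On $X^*\cap\Uc$ we have $\vartheta_j\doteq q(s_j-x_1-G_L)$.
\end{Proposition}

\begin{Lemma}\label{lm:det}
Let $G,G'$ be horizontal divisors of degree $g-1$. Then on $X^*\cap\Uc$
\[
\theta(L(G))\,\theta(\Oc(G'))\doteq q(G'-G)\,\theta(\Oc(G))\,\theta(L(G')).
\]
\end{Lemma}
\begin{proof}
Choose a horizontal divisor $A$ such that $A-G$ and $A-G'$ have non-negative coefficients and $H^1(C,\Oc(A))=H^1(C,L(A))=0$. For $M\in\{\Oc,L\}$ the restriction map
\[
\pi_*M(A)\longrightarrow\pi_*\big(M(A)|_{A-G}\big)
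\]
is a map of vector bundles of equal rank with cokernel $R^1\pi_*M(G)$. Its determinant is therefore $\theta(M(G))$, up to a unit.

At a point of $X^*$, multiplication by $q$ is an isomorphism from the map for $\Oc$ to the map for $L$. Let $\delta(q)\neq0$ be its determinant on the sources, computed in fixed frames over $\Uc$. Filter the targets by removing the sections of $A-G$ one at a time. In frames adapted to these filtrations, multiplication by $q$ is triangular with determinant $q(A-G)$. Hence
\[
\delta(q)\,\theta(L(G))\doteq q(A-G)\,\theta(\Oc(G)).
\]
The same relation holds for $G'$, with the same $\delta(q)$. Eliminating $\delta(q)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
By \eqref{eq:choice} and Riemann--Roch, $H^0(C,\Oc(D))$ consists of the constants. So $\Oc(D-s_j)$ and $\Oc(D-x_1)$ have no cohomology on $C$, and their determinants $\theta$ are units. Apply Lemma~\ref{lm:det} to $G=D-s_j$ and $G'=D-x_1-G_L$, noting that $\Oc(G')\simeq L^{-1}(D-x_1)$ and $L(G')\simeq\Oc(D-x_1)$.
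\end{proof}

\subsection{Embedding into $\Uc\times\Pb^{m-1}$}
By duality, $h^1(C,\omega^{\otimes d}(\sum l_ix_i))$ is $1$ if $d=1$ and all $l_i$ vanish, and is $0$ otherwise. Hence $\Hb$ is a vector bundle whose fibers are the spaces of global sections.

\begin{Lemma}\label{lm:embed}
The map $(b,[q])\mapsto(b,[q(s_1):\dots:q(s_m)])$ is a closed embedding of $\hat p^{-1}(X\cap\Uc)$ into $\Uc\times\Pb^{m-1}$. For any further section $s$ disjoint from the $x_i$, there are $a_j\in\Oc(\Uc)$ such that $q(s)=\sum_j a_j(b)\,q(s_j)$ for all $b\in\Uc$ and $q\in H^0(C_b,L)$.
\end{Lemma}
\begin{proof}
Let $\mathcal{P}$ be the direct image of $\omega^{\otimes d}(\sum l_ix_i)/L$. It is a vector bundle, and $H^0(C_b,L)$ is the kernel of $\Hb_b\to\mathcal{P}_b$. Together with evaluation at the $s_j$ we obtain a map $\Hb\to\mathcal{P}\oplus\Oc^m$. By \eqref{eq:choice} it is injective on the fiber at $\xx$, so it is the inclusion of a subbundle. Thus $\Pb\Hb$ is a closed submanifold of $\Pb(\mathcal{P}\oplus\Oc^m)$. The stratum lies in $\Pb(\Oc^m)$, and so does its reduced closure. For the second assertion, extend the linear form $q\mapsto q(s)$ from $\Hb$ to $\mathcal{P}\oplus\Oc^m$.
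\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i) and (ii)}
\begin{proof}
Since $X$ is reduced and $X^*$ is dense, identities between functions on $X$ can be checked on $X^*$. By Proposition~\ref{prop:theta}, the restriction of $\vartheta_j$ to $X$ is independent of $D$ up to a unit, and has no zero on $X^*$. By the same proposition and Lemma~\ref{lm:embed}, adding a section to the list $s_1,\dots,s_m$ does not change the ideal. So the stalk of $\Ic_\Uc$ at $\xx$ is independent of all choices. The conditions \eqref{eq:choice} are open, so a choice made at $\xx$ is valid at all nearby points. This proves (i).

The blow-up of $X\cap\Uc$ along $\Ic$ is the closure of the graph of $[\vartheta_1:\dots:\vartheta_m]$ over $X^*\cap\Uc$. By Proposition~\ref{prop:theta} this map equals $[q(s_1):\dots:q(s_m)]$. By Lemma~\ref{lm:embed} the closure of its graph is $Y$. These local isomorphisms restrict to the identity of $X^*$, so they glue.

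Recall that the Deligne pairing $\langle L,M\rangle$ is functorial for isomorphisms, has class $\pi_*(c_1(L)c_1(M))$, and equals $\bigotimes_s(s^*L)^{\otimes n_s}$ for $M=\Oc(\sum n_ss)$; see \cite[Ch.~XIII, \S5]{ACG}. A trivialization $q$ of $L$ on $C_b$ therefore gives a non-zero vector in the fiber of $\langle L,L(x_1)\rangle$. In a local frame this vector is $q(G_L+x_1)$, which is homogeneous of degree one in $q$. We obtain an isomorphism $\Oc(-1)\to\hat p^*\langle L,L(x_1)\rangle$ over $X^*$.

On the chart $q(s_j)\neq0$ of $Y$, the bundle $\Oc(-1)$ has the frame $q/q(s_j)$, and $\Ec$ has the equation $\vartheta_j$. Our isomorphism sends this frame to $q(G_L+x_1-s_j)\doteq1/\vartheta_j$. Hence it extends to $\Oc(-1)\simeq\hat p^*\langle L,L(x_1)\rangle\otimes\Oc(\Ec)$.

Finally, $L=\omega(\sum x_i)^{\otimes d}(-\sum(k_i+d)x_i)$, and $\omega(\sum x_i)$ is trivial along each $x_i$. So $\pi_*(c_1(L)^2)=d^2\kappa_1-\sum(k_i+d)^2\psi_i$ and $c_1(x_1^*L)=(k_1+d)\psi_1$.
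\end{proof}

\section{Differentials near a boundary point}\label{sec:near}

\subsection{A covering of the universal curve}
Take $\Uc$ to be a small polydisc with the $t_e$ among its coordinates. The locus $\{t=0\}$ is the product of the deformation spaces of the pointed curves $C_v$. After rescaling the coordinates, the node $e$ has a neighborhood
\[
\Nc_e=\{(z_h,z_{\bar h},b):\ |z_h|<1,\ |z_{\bar h}|<1,\ z_hz_{\bar h}=t_e(b)\},
\]
which is Stein and contractible. We choose the $\Nc_e$ small, with disjoint closures that avoid the $x_i$ and the sections used in \S\ref{sec:blowup}.

Remove from $\Cc$ the closed sets $\{|z_h|\leq1/2,\ |z_{\bar h}|\leq1/2\}$. What remains is a disjoint union of open sets $\Cc_v$, $v\in V$, each topologically trivial over $\Uc$. The overlaps of the covering $\{\Cc_v,\Nc_e\}$ are the families of annuli $\Ac_h=\{1/2<|z_h|<1\}$.

A \emph{weighting} is a family of integers $w=(w_h)$ such that
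\begin{equation}\label{eq:weight}
w_{\bar h}=-w_h,\qquad\sum_{v(h)=v}w_h=\deg L|_{C_v}\quad(v\in V).
\end{equation}
Twists are weightings. So are the winding numbers at a point $b\in X^*$. Indeed, since $q$ has no zero as a section of $L$, their sum at $v$ is the degree of $L$ on $C_b\cap\Cc_v$ relative to the frames $(dz_h/z_h)^d$, and this degree is constant on $\Uc$. Given a weighting, put $\Omega_h:=z_h^{w_h}(dz_h/z_h)^d$. On a smooth fiber of $\Nc_e$ we have
\begin{equation}\label{eq:Omega}
\Omega_h=(-1)^dt_e^{w_h}\,\Omega_{\bar h}.
\end{equation}

Now let $w$ be a twist. Let $\Vhol\subset\Vab$ be the set of vertices at which $\eta_v$ is the $d$-th power of a holomorphic $1$-form. At these vertices the residue theorem obstructs the deformation of $\eta_v$. We remove the obstruction by allowing an auxiliary pole.

For $v\in\Vhol$, choose a point of $C\cap\Cc_v$ which is not marked and lies outside the closures of the $\Nc_e$, and a relative coordinate $z_v$ centered there. Let $\Delta$ be a small disc. Over $\Uc\times\Delta^{\Vhol}$, with coordinates $\sigma=(\sigma_v)$ on the second factor, consider the divisor
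\[
Z:=d\sum_{v\in\Vhol}\big(\{z_v=0\}-\{z_v=\sigma_v\}\big).
\]
The bundle $\Oc(Z)$ has the local frame $(1-\sigma_v/z_v)^d$, and is canonically trivial over $\sigma=0$. The main result of this section is the following.

\begin{Proposition}\label{prop:S}
If $\xx\in X_w$, then $w$ is a twist. For every twist $w$ there is a germ of submanifold $S\subset\Uc\times\Delta^{\Vhol}$ at $(\xx,0)$ with the following properties.
\begin{itemize}
\item[(a)] The map $t:S\to\C^E$ is a submersion. If $t(b)=0$, then $(b,0)\in S$ if and only if $w$ is a twist at $b$.
\item[(b)] Over $S$ there are frames $\Phi_v$ of $L(Z)$ on $\Cc_v$, units $f_e$ on $\Nc_e$, and units $c_h$ on $S$, such that $\Phi_v=\eta_v$ at $(\xx,0)$ and
\[
\Phi_{v(h)}=c_hf_e\,\Omega_h\quad\text{on }\Ac_h .
\]
\item[(c)] We have $X_w\times\{0\}\subset S$. If $b\in X_w^*$ and $q$ trivializes $L$ on $C_b$, then $q=y_v\Phi_v$ on $C_b\cap\Cc_v$ for some constants $y_v\in\C^*$.
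\end{itemize}
\end{Proposition}

\subsection{A logarithm of the twisted line bundle}
The sheaf $R^1\pi_*\Oc$ is locally free of rank $g$ and commutes with base change. Cocycles which are constant on each $\Ac_h$ give a map $H^1(\Gamma,\C)\otimes\Oc_\Uc\to R^1\pi_*\Oc$. On the fiber at $\xx$ it is injective, with cokernel $\bigoplus_vH^1(C_v,\Oc)$. So its cokernel $\Qc$ is a vector bundle.

The space $\Cc$ retracts onto $C$. Let $\Lambda_b\subset\Qc_b$ be the image of $2\pi i\,H^1(C,\Z)$. This image factors through $\bigoplus_vH^1(C_v,\Z)$, which embeds as a lattice in $\Qc_\xx$. So the $\Lambda_b$ form a continuous family of lattices. When $t(b)=0$, the quotient $\Qc_b/\Lambda_b$ is the product of the Jacobians of the normalized components of $C_b$.

For a weighting $w$, let $L_w$ be the line bundle obtained by gluing $L$ on the $\Cc_v$ to the trivial bundle on the $\Nc_e$, identifying $\Omega_h$ with $1$ on $\Ac_h$. Its pull-back to $C_v$ is $L|_{C_v}(-\sum_{v(h)=v}w_ho_h)$, which has degree zero. These pull-backs are all trivial exactly when $w$ is a twist. By the exponential sequence, $L_w=\exp\xi$ for some
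\[
\xi\in H^1(\Cc,\Oc)=H^0(\Uc,R^1\pi_*\Oc),
\]
unique modulo $2\pi i\,H^1(C,\Z)$. Let $\bar\xi$ be the induced section of $\Qc$.

\begin{Lemma}\label{lm:lattice}
If $b\in X_w^*$, then $\bar\xi(b)\in\Lambda_b$.
\end{Lemma}
\begin{proof}
Cover $\Cc$ by the $\Nc_e$ and by sets of the form $(\text{disc})\times\Uc$ contained in the $\Cc_v$. These sets are Stein, so $\xi$ is represented by a \v Cech cocycle $(\xi_{jk})$ for this covering, and $L_w$ has local frames $\mathbf{e}_j$ with $\mathbf{e}_j/\mathbf{e}_k=\exp\xi_{jk}$.

On $C_b$ there is a second system of frames $\mathbf{e}_j'$. On the discs take $q$. On $C_b\cap\Nc_e$ take the function $q/\Omega_h$, for one half-edge $h$ of $e$. By \eqref{eq:Omega}, the transition functions of this system are constants attached to the annuli $\Ac_h$. Logarithms of these constants define a class $\gamma\in H^1(\Gamma,\C)$.

Each function $\mathbf{e}_j/\mathbf{e}_j'$ has a logarithm on its domain in $C_b$. On the discs this is clear. On $C_b\cap\Nc_e$ it holds because $\mathbf{e}_j$ is a unit on the contractible space $\Nc_e$, while $q/\Omega_h$ has winding number zero. Hence $\xi(b)-\gamma$ is represented by $2\pi i$ times an integral cocycle for this covering. The class of that cocycle in $H^1(C_b,\Z)$ is zero on each vanishing cycle, since such a cycle lies in one member of the covering. It therefore comes from $H^1(C,\Z)$.
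\end{proof}

Suppose that $w$ is a twist. In the same way, write $L_w(Z)=\exp\xi$ over $\Uc\times\Delta^{\Vhol}$. We can and do choose $\xi$ with $\bar\xi(\xx,0)=0$.

\begin{Lemma}\label{lm:subm}
The derivative at $(\xx,0)$ of the restriction of $\bar\xi$ to $\{t=0\}$ is surjective.
\end{Lemma}
\begin{proof}
On $\{t=0\}$ the section $\bar\xi$ splits according to the vertices, and its $v$-component depends only on the moduli of $C_v$ and on $\sigma_v$. Let $\alpha\in H^0(C_v,K_{C_v})=H^1(C_v,\Oc)^\vee$ annihilate the image of the derivative of this component. We must show that $\alpha=0$.

Take a point of $C_v$ other than the $x_i$ and the $o_h$, with a centered coordinate $u$ in which $\eta_v=(du)^d$. Reglue a small disc about this point by $u\mapsto u+\varepsilon/u$. The frame $\eta_v$ outside the disc and the coordinate frame inside differ by the factor $(1-\varepsilon u^{-2})^{d}$. So the derivative of $\bar\xi$ along this Schiffer variation is the class of the principal part $\pm d\cdot u^{-2}$. If $\alpha=f(u)\,du$, it follows that $f'(0)=0$.

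As the point was arbitrary, $\alpha^d$ is a constant multiple of $\eta_v$. If $v\notin\Vhol$, this forces $\alpha=0$. If $v\in\Vhol$, the derivative in the direction $\sigma_v$ pairs with $\alpha$ to give $\pm d\cdot(\alpha/dz_v)(0)$. So $\alpha$ vanishes at $z_v=0$. Since $\eta_v$ does not vanish there, again $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
If $\xx\in X_w$, then $\bar\xi(\xx)\in\Lambda_\xx$ by Lemma~\ref{lm:lattice} and continuity. So $w$ is a twist.

For a twist $w$, let $S:=\{\bar\xi=0\}$. By Lemma~\ref{lm:subm}, $S$ is a submanifold on which $t$ is a submersion. Near $(\xx,0)$ the conditions $\bar\xi\in\Lambda$ and $\bar\xi=0$ are equivalent. This gives (a) and, by Lemma~\ref{lm:lattice}, the inclusion in (c).

Shrink $S$ to a polydisc. Over $S$ the section $\xi$ lies in $H^1(\Gamma,\C)\otimes\Oc_S$. So it is represented by a cocycle whose value on each $\Ac_h$ is a holomorphic function on $S$. Therefore $L_w(Z)$ has frames $\Phi_v$ on $\Cc_v$ and $f_e$ on $\Nc_e$ whose transition functions $c_h$ are units on $S$. At $(\xx,0)$ the expressions $c_hf_e\Omega_h$ extend $\Phi_v$ to a $d$-differential on $C_v$ with the same divisor as $\eta_v$. Rescaling by constants gives (b).

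Let $b\in X_w^*$. The functions $q/\Phi_v$ on $C_b\cap\Cc_v$ and $q/(f_e\Omega_h)$ on $C_b\cap\Nc_e$ are holomorphic and nowhere zero. They agree on the overlaps up to constant factors. Their logarithmic derivatives therefore glue to a holomorphic $1$-form $\alpha$ on $C_b$. The periods of $\alpha$ are zero on the vanishing cycles, and lie in $2\pi i\Z$ on cycles contained in some $\Cc_v$.

Choose a symplectic basis $(A_j,B_j)$ of $H_1(C_b,\Z)$ such that, for each $j$, either $A_j$ is a vanishing cycle or both cycles lie in one $\Cc_v$. Then every term of the bilinear relation
\[
\int_{C_b}\alpha\wedge\bar\alpha=\sum_j\Big(\int_{A_j}\alpha\int_{B_j}\bar\alpha-\int_{B_j}\alpha\int_{A_j}\bar\alpha\Big)
\]
vanishes. So $\alpha=0$, and the functions $q/\Phi_v$ are constant.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(iii)}
\begin{proof}
Assume that $\xx\in X_w$. By Proposition~\ref{prop:S} and \eqref{eq:Omega},
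\begin{equation}\label{eq:y}
y_{v(\bar h)}\doteq t_h^{w_h}\,y_{v(h)}\quad\text{on }X_w^*,\ \text{for every half-edge }h.
\end{equation}
If $s$ is a section through $\Cc_v$, then $\Phi_v(s)$ is a unit on $X_w$, so $q(s)\doteq y_v$. By \eqref{eq:weight} and \eqref{eq:y},
\[
q(-G_L)\doteq\prod_vy_v^{-\deg L|_{C_v}}=\prod_{e=\{h,\bar h\}}\Big(\frac{y_{v(\bar h)}}{y_{v(h)}}\Big)^{w_h}\doteq\prod_et_e^{w_h^2}.
\]
If $s_j$ passes through $\Cc_v$, Proposition~\ref{prop:theta} now gives
\[
\vartheta_j\doteq\frac{y_v}{y_{v_*}}\prod_et_e^{w_h^2}\doteq t^{\beta_v}.
\]
By part (i), we may assume that every $\Cc_v$ contains some $s_j$. The assertion follows.
\end{proof}

Since $Y_w$ is the strict transform of $X_w$, the last formula also gives the following.

\begin{Corollary}\label{cor:graph}
Near $\xx$, the space $Y_w$ is isomorphic over $X_w$ to the closure in $X_w\times\Pb(\C^V)$ of the graph of the map $[y]:X_w^*\to\Pb(\C^V)$. The point $(b,[y])$ corresponds to the differential equal to $y_v\Phi_v$ on each $C_b\cap\Cc_v$.
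\end{Corollary}

\section{Local equations}\label{sec:eq}

\subsection{Periods of the vanishing cycles}
Fix a twist $w$. Put $\tilde S:=S\times\Delta^V$, with coordinates $(a_v)$ on the second factor. From now on $\Phi_v$ and $c_h$ stand for $\exp(a_v)\Phi_v$ and $\exp(a_{v(h)})c_h$. Write $\Phi_h:=c_hf_e\Omega_h$ for the continuation of $\Phi_{v(h)}$ from $\Ac_h$ into $\Nc_e$.

Fix a $d$-th root of each $f_e$. For $d\mid w_h$, put
\[
\phi_h:=c_h^{1/d}f_e^{1/d}z_h^{w_h/d}\,\frac{dz_h}{z_h},\qquad
\rho_h:=\frac1{2\pi i}\int_{|z_h|=3/4}\phi_h .
\]
Here $c_h^{1/d}$ is chosen so that, at the base point, $\phi_h$ is the root of $\eta_{v(h)}$ fixed in the introduction. Each $\rho_h$ is holomorphic on $\tilde S$. For $h\in R$ its value at the base point is $\rho_h^0$. If $w_h=0$, then $\rho_h$ is a unit.

On the smooth fibers of $\Nc_e$ we have
\[
\Phi_h=(-1)^d\frac{c_h}{c_{\bar h}}\,t_e^{w_h}\Phi_{\bar h},\qquad\text{and}\qquad
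\phi_h=-\frac{c_h^{1/d}}{c_{\bar h}^{1/d}}\,t_e^{w_h/d}\phi_{\bar h}\quad\text{if }d\mid w_h .
\]
Suppose that $w_h>0$. Multiplying $t_e$ by a suitable unit of $\tilde S$, we get a function $\tau_e$ such that $\Phi_h=\tau_e^{w_h}\Phi_{\bar h}$, and such that $\phi_h=\tau_e^{w_h/d}\phi_{\bar h}$ if $d\mid w_h$. The circles $|z_h|=3/4$ and $|z_{\bar h}|=3/4$ have opposite homology classes in the annulus. Therefore
\begin{equation}\label{eq:rho}
\rho_h=-\tau_e^{w_h/d}\rho_{\bar h}\qquad(w_h>0,\ d\mid w_h),
\end{equation}
first where $t_e\neq0$, and then everywhere by continuity. If $w_h=0$, put $\tau_e:=t_e$. In this case $\phi_h$ and $\phi_{\bar h}$ are proportional on each smooth fiber, so $\phi_h/\rho_h=-\phi_{\bar h}/\rho_{\bar h}$.

Define
\[
F:=\big((\tau_e)_{e\in E},(\rho_h)_{h\in R}\big):\tilde S\longrightarrow\C^E\times\C^R .
\]
The relations just obtained prove the following lemma.

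\begin{Lemma}\label{lm:glue}
Let $s\in\tilde S$ be a point with smooth fiber, and let $y\in(\C^*)^V$. The differentials $y_v\Phi_v$ glue across all the $\Nc_e$ if and only if $(F(s),[y])$ satisfies \eqref{eq:vert} and \eqref{eq:hor}.
\end{Lemma}

\begin{Lemma}\label{lm:kirch}
If $v\in\Vab\setminus\Vhol$, then $F$ satisfies the equation \eqref{eq:res} for $v$ identically. If $v\in\Vhol$, then $F$ satisfies it exactly where $\sigma_v=0$.
\end{Lemma}
\begin{proof}
Let $v\in\Vab$. On $\Cc_v$ the bundle $L(Z)$ is the $d$-th power of $\omega(Z/d-\sum(k_i/d)x_i)$. The $d$-th roots of its frame $\Phi_v$ form an unramified covering of $\Cc_v$. This covering is trivial on the central fiber, hence trivial. So $\Phi_v=\phi_v^d$ for a relative $1$-form $\phi_v$ on $\Cc_v$ which equals $\phi_h$ on each $\Ac_h$ with $v(h)=v$.

By \eqref{eq:rho}, the difference of the two sides of \eqref{eq:res}, evaluated on $F$, is $\sum_{v(h)=v}\rho_h$. If $v\notin\Vhol$, then $\phi_v$ has no pole on $\Cc_v$, and this sum is zero by the residue theorem. If $v\in\Vhol$, the only possible pole is at $z_v=0$. Near it, $\phi_v$ is a unit times $(1-\sigma_v/z_v)\,dz_v$. By the residue theorem the sum is then a unit times $\sigma_v$.
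\end{proof}

Let $M\subset\C^E\times\C^R$ be defined by the equations \eqref{eq:res} for $v\in\Vab\setminus\Vhol$. For these $v$ the sets $R_v:=\{h\in R: v(h)=v\}$ are non-empty and pairwise disjoint. At $t=0$ the equations read $\sum_{h\in R_v}\rho_h=0$; let $M_0\subset\C^R$ be the subspace they define. It follows that $M$ is smooth near $(0,\rho^0)$, and that $t:M\to\C^E$ is a submersion there, with zero fiber $M_0$.

\begin{Lemma}\label{lm:F}
The map $F:\tilde S\to M$ is a submersion at the base point.
\end{Lemma}
\begin{proof}
By Proposition~\ref{prop:S}(a), $\tau:\tilde S\to\C^E$ is a submersion. Let $\tilde S_0$ be its zero fiber. It suffices to show that $\rho:\tilde S_0\to M_0$ is a submersion.

At a vertex of $\Vhol$ all the $w_h$ are positive, so \eqref{eq:res} holds when $\tau=0$. By Lemma~\ref{lm:kirch}, $\sigma=0$ on $\tilde S_0$. By Proposition~\ref{prop:S}(a), the differentials $\Phi_v$ then identify $\tilde S_0$ with a neighborhood of $(\eta_v)$ in the product of the strata containing the $\eta_v$. On this product the $\rho_h$ are residues of $d$-th roots. We can therefore treat one vertex at a time.

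Write $\eta_v$ as a power of a primitive $d_0$-differential. Let $\hat C\to C_v$ be the canonical cover of the latter, which is connected and cyclic of degree $d_0$. The pull-back of $\eta_v$ is the $d$-th power of a $1$-form $\hat\alpha$, on which the deck group acts by a faithful character $\chi$. Let $\hat P$ be the set of poles of $\hat\alpha$, and let $\hat Z$ consist of the other preimages of the points $x_i$ and $o_h$. By \cite[Cor.~2.3]{BCGGM2}, the class of $\hat\alpha$ in the $\chi$-eigenspace of $H^1(\hat C\setminus\hat P,\hat Z;\C)$ gives local coordinates on the stratum. The residue map
\[
H^1(\hat C\setminus\hat P,\hat Z;\C)\longrightarrow\Big\{r\in\C^{\hat P}:\ \sum_p r_p=0\Big\}
\]
is surjective and equivariant, so it is surjective on $\chi$-eigenspaces.

If $d_0>1$, the condition $\sum r_p=0$ is automatic on the $\chi$-eigenspace. The deck group acts freely on the fiber over $o_h$ for each $h\in R_v$. So the $\rho_h$, $h\in R_v$, are independent linear forms. If $d_0=1$, the only relation among all the residues is that their sum vanishes. This is a relation among the $\rho_h$ alone exactly when no $x_i$ is a pole, that is, when $v\in\Vab$. Thus the only relations are those defining $M_0$.
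\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}
\begin{proof}
The first assertion is part of Proposition~\ref{prop:S}. By part (c) of that proposition, $X_w\times\Delta^V$ is a closed analytic subspace of $\tilde S$. We claim that the graph of $[y]$ over $X_w^*\times\Delta^V$ is exactly
\[
(F\times\mathrm{id})^{-1}(\Ys_w^*)\subset\tilde S\times\Pb(\C^V).
\]
A point of the graph satisfies \eqref{eq:vert} and \eqref{eq:hor} by Lemma~\ref{lm:glue}. It satisfies \eqref{eq:res} by Lemma~\ref{lm:kirch}, because $\sigma=0$ there.

Conversely, let $(F(s),[y])\in\Ys_w^*$. The fiber over $s$ is smooth, and $\sigma(s)=0$ by Lemma~\ref{lm:kirch}. By Lemma~\ref{lm:glue}, the $y_v\Phi_v$ glue to a trivialization of $L$ on this fiber. Its winding numbers are the $w_h$, since each $f_e$ has a logarithm. This proves the claim.

By Lemma~\ref{lm:F}, the germ of $\tilde S$ is isomorphic to that of $M\times\C^\nu$ for some $\nu$, with $F$ as the first projection. In this product the graph is $\Ys_w^*\times\C^\nu$. Its closure is $\Ys_w\times\C^\nu$, and by Corollary~\ref{cor:graph} it is also $Y_w\times\Delta^V$. The images in $\tilde S$ of these two spaces are $\Xs_w\times\C^\nu$ and $X_w\times\Delta^V$. The last two assertions follow from the definition of $\tau_e$ and from Corollary~\ref{cor:graph}.
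\end{proof}

\subsection{Example}\label{sec:example}
Let $d=1$ and $a\geq b\geq2$. Take $a$ elliptic curves with holomorphic forms. Take also $b$ copies of $\Pb^1$ with forms $df_j$, where $f_j$ is a rational function with exactly $a+1$ poles, all simple. Mark the zeros of $df_j$ and one of its poles, and attach the other $a$ poles to the $a$ elliptic curves.

Then $\Gamma$ is a complete bipartite graph, all twists are $\pm1$, the set $\Vab$ consists of the elliptic vertices, and $\rho^0=0$. Write $y_i$ and $y_j'$ for the coordinates of the elliptic and the rational vertices. The equations are $y_j'=t_{ij}y_i$ and $\sum_jt_{ij}\rho_{ij}=0$. Where all the $y_i$ are non-zero we can eliminate the $t_{ij}$, and $\Ys_w$ becomes the product of a torus with
\[
\{(\rho,y')\in\C^{a\times b}\times\C^b:\ \rho\,y'=0,\ \operatorname{rank}\rho<b\}.
\]
Thus determinantal singularities occur on incidence varieties. The maximal minors of $\rho$ are equations which appear only in the closure.

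\section{Boundary of the blow-up}\label{sec:bdry}

\begin{proof}[Proof of Corollary~\ref{cor:bdry}]
By Theorem~\ref{th:local}, the boundary divisors with general dual graph $\Gamma$ correspond locally to the components of $\{t=0\}$ which have codimension one in a component of some $\Ys_w$. By construction, over $t=0$ the $\rho_h$ are the residues of the roots of the $\Phi_v$, and $q=y_v\Phi_v$.

If $w_h=0$ for some $h$, then $t_h$ does not occur in the equations. In that case $\{t=0\}$ has codimension at least two, unless $\Gamma$ has only one edge. So assume that no $w_h$ vanishes.

On $\Ys_w^*$, write $y_v=\lambda_v^d$, and put $r_h:=\lambda_{v(h)}\rho_h$ for $h\in R$. If $\bar h\in R$, then \eqref{eq:vert} gives $t_h^{w_h/d}=\zeta_h\lambda_{v(\bar h)}/\lambda_{v(h)}$ for a $d$-th root of unity $\zeta_h$. The equations \eqref{eq:res} become
\[
\sum_{v(h)=v,\ w_h<0}r_h=\sum_{v(h)=v,\ w_h>0}\zeta_h\,r_{\bar h}\qquad(v\in\Vab).
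\]
They define a linear subspace $W_\zeta\subset\C^R$. The points obtained from a fixed $\zeta$ form an open and closed subset of $\Ys_w^*$. Its closure $\Ys_\zeta$ has pure dimension $|V|-1+\dim W_\zeta$, because $t$ is determined by $\lambda$ up to finitely many choices.

A point $(0,\rho,[y])\in\Ys_\zeta$ is the limit of an arc in this subset. After a base change we can write $\lambda_v=\lambda_v^0\varepsilon^{\ell_v}+\cdots$ along the arc, with $\lambda_v^0\neq0$ and $\min\ell_v=0$. Call $\ell_v$ the level of $v$. Since $t\to0$, we have $\ell_{v(\bar h)}>\ell_{v(h)}$ whenever $w_h>0$.

The coefficient of $\varepsilon^j$ in $r$ is a vector of $W_\zeta$. Its $h$-entry is zero if $\ell_{v(h)}>j$, and is $\lambda^0_{v(h)}\rho_h$ if $\ell_{v(h)}=j$. Hence $r^0:=(\lambda^0_{v(h)}\rho_h)_h$ lies in the graded space $\operatorname{gr}W_\zeta\subset\C^R$ associated with the filtration by levels. This space has the same dimension as $W_\zeta$, and depends only on the ordering of $V$ by levels. Our point is therefore in the image of the map
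\[
\Psi:(\C^*)^V\times\operatorname{gr}W_\zeta\to\C^R\times\Pb(\C^V),\qquad
\rho_h=\frac{r_h^0}{\lambda^0_{v(h)}},\quad
y_v=\begin{cases}(\lambda_v^0)^d&\text{if }\ell_v=0,\\0&\text{if }\ell_v>0.\end{cases}
\]
There are finitely many such maps. Each is invariant under rescaling $(\lambda^0,r^0)$ separately on every level. So, if there are $k$ levels, the image of $\Psi$ has dimension at most $\dim\Ys_\zeta-(k-1)$.

A component of codimension one thus arises only when there are two levels $V^+,V^-$ and the general fiber of $\Psi$ has dimension two. With two levels, all half-edges of $R$ are attached to $V^-$, so $\operatorname{gr}W_\zeta=W_\zeta$. In a fiber of $\Psi$, the $\lambda_v^0$ with $v\in V^+$ vary in a curve. The $\lambda^0_v$ with $v\in V^-$ range over the solutions in $(\C^*)^{V^-}$ of \eqref{eq:rigid}, with $\rho$ in place of $\rho^0$. Hence a fiber of dimension two gives a rigid point. This proves the first assertion.

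Conversely, a rigid point lies in the image of a two-level map $\Psi$; the equations at the vertices of $V^-\cap\Vab$ hold by the residue theorem. Its fiber has dimension two. By semicontinuity of fiber dimension, the image of $\Psi$, which is irreducible, has dimension $\dim\Ys_\zeta-1$. This image lies in $\Ys_\zeta\cap\{t=0\}$, as one sees by multiplying $r^0$ and the $\lambda_v^0$ with $v\in V^-$ by $\varepsilon$, and letting $\varepsilon\to0$. Its closure gives the required divisor.
\end{proof}

\section{Proof of Theorem~\ref{th:sing}}\label{sec:sing}

\subsection{Singularities in genus zero}
\begin{proof}[Proof of (a)]
Here $\Gamma$ is a tree, there is a unique weighting $w$, and $X_w=\Uc$. If $I$ is the set of marked points on the side of $h$, then $w_h=w(I)$. As $\Gamma$ is a tree, the units in \eqref{eq:y} can be absorbed in the $y_v$. Let $W\subset\Uc\times\Pb(\C^V)$ be defined by the $|V|-1$ equations
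\[
y_{v(\bar h)}=t_e^{w_h}y_{v(h)},\qquad e=\{h,\bar h\}\in E,\quad w_h\geq0 .
\]
By Corollary~\ref{cor:graph}, $Y$ is the closure of the part of $W$ lying over $\Mod_{0,n}$.

Over a curve with $r\geq1$ nodes, the equations of the smoothed nodes leave $r+1$ variables, and the other equations impose at least one linear condition on them. So the fiber of $W$ has dimension at most $r-1$. Hence the part of $W$ over the boundary has dimension at most $n-4$. Every component of $W$ has dimension at least $n-3$. Therefore $W$ is an irreducible complete intersection. It is generically smooth, hence reduced. Thus $Y=W$.

Contract the edges with $w_h=0$, and orient each remaining edge from $v(h)$ to $v(\bar h)$, where $w_h>0$. The $y_v$ descend to the vertices of the resulting oriented tree, and the marked points behind each edge form a heavy set. At a point $(\xx,[y])\in W$, the coordinate $y_v$ vanishes whenever an edge ends at $v$.

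Call an edge \emph{good} if its twist is $1$ and $y$ is non-zero at its origin, and \emph{bad} otherwise. The equation of a good edge has differential $dy_{v(\bar h)}-y_{v(h)}dt_e$. That of a bad edge has differential $dy_{v(\bar h)}$. So \emph{the point is singular if and only if two bad edges end at the same vertex}.

If $I,J$ are disjoint heavy sets, then $\sum_{i\in I\cup J}k_i<-2d$, so some marked point lies outside $I\cup J$. Hence there is a stable curve with two tails, carrying $I$ and $J$, attached to a third component.

By Serre's criterion, $Y$ is normal if and only if it is smooth at the general point of each boundary divisor. By Corollary~\ref{cor:bdry}, such a point either has one node, or its graph is a star with all edges oriented towards the center and $y\neq0$ at the outer vertices. In the first case it is smooth. In the second case it is smooth if and only if at most one twist exceeds $1$. This gives the criterion for normality.

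Suppose that $Y$ is smooth, and let $I,J$ be disjoint heavy sets. On the curve with two tails, take $y$ supported on the tail $I$. The edge from $J$ is bad, so $w(I)=1$. If $I$ contained a smaller heavy set $I'$, we could split off a further tail carrying $I'$ and take $y$ supported there. Both edges ending at the central vertex would then be bad. So the stated condition is necessary.

Conversely, assume this condition, and suppose that two bad edges, with heavy sets $I$ and $J$, end at $v$. Their twists are $1$, so $y$ vanishes at their origins. Since $I$ and $J$ are minimal, all edges in the two branches behind them point away from $v$. So $y$ vanishes on both branches. Take a vertex at which $y\neq0$. No edge ends there, so the first edge of the path from this vertex to $v$ defines a heavy set $K$ disjoint from $I\cup J$. Then $I\cup J$ is heavy, disjoint from $K$, and not minimal. This is a contradiction.
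\end{proof}

\subsection{A monomial blow-up}
\begin{proof}[Proof of (b)]
For $a,b\in\Z$ put $Q(a,b):=2a^2+ab+b^2-|b|$. We have $Q(a,b)\geq\frac32a^2-\frac12$. Hence $Q\geq0$, and $Q(a,b)>0$ if $a\neq0$. Also $Q(0,b)=0$ for $|b|\leq1$.

View an integral $1$-chain $\gamma$ on $\Gamma$ as an antisymmetric function on half-edges. Let $\Jc$ be generated near $\xx$ by the monomials
\[
\mathbf{m}(w',\gamma):=\prod_{e=\{h,\bar h\}}t_e^{Q(w_h',\gamma_h)},
\]
where $w'$ runs over all weightings, and $\gamma$ over all chains with $\partial\gamma=v-v_*$ for some $v\in V$. Finitely many of these monomials suffice. The weightings, and the chains with a given boundary, are torsors under $H_1(\Gamma,\Z)$. Contracting edges is surjective on $H_1$ and on vertices. So at a nearby point the same recipe gives the same generators up to units, and $\Jc$ is a well defined ideal sheaf on $\Mb_{g,n}$.

Let $\xx\in X_w$ and $c:=w'-w$. Then
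\[
Q(w_h',\gamma_h)=2w_h^2+w_h(4c_h+\gamma_h)+Q(c_h,\gamma_h).
\]
The chain $4c+\gamma$ has boundary $v-v_*$. By \eqref{eq:y}, on $X_w^*$ we obtain
\[
\mathbf{m}(w',\gamma)\doteq\prod_et_e^{2w_h^2}\cdot\frac{y_v}{y_{v_*}}\cdot\prod_et_e^{Q(c_h,\gamma_h)} .
\]
The last product equals $1$ if $w'=w$ and $\gamma$ is a simple path. It vanishes at $\xx$ if $w'\neq w$.

By Corollary~\ref{cor:graph}, the strict transform of $X_w$ in $\mathrm{Bl}_\Jc X$ is therefore $Y_w$. On its fiber over $\xx$, all the homogeneous coordinates $\mathbf{m}(w',\gamma)$ with $w'\neq w$ vanish. So the strict transforms of the different $X_w$ are disjoint over $\xx$, and by properness over a neighborhood of $\xx$. Locally on $X$, the required morphism is thus $\bigsqcup_wY_w\to\bigcup_wY_w=Y$, which is finite and unramified.
\end{proof}

\subsection{A counterexample in every positive genus}
\begin{proof}[Proof of (c)]
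Let $C_1$ be a smooth curve of genus $g-1$. Choose on it a $d$-differential $\eta_1$ with only simple zeros and simple poles, and with at least two poles. A general section of $K_{C_1}^{\otimes d}(P)$ will do, for $P$ reduced of large degree. Mark all its zeros and poles. Let $C_2=\Pb^1$ carry four marked points of order $-1$, and let $C_0=\Pb^1$ carry one marked point of order $2d+4$. Join $C_0$ to $C_1$ by a node $e_0$, and to $C_2$ by two nodes $e_1,e_2$. We obtain a stable curve $\xx$ of genus $g$, and the orders add up to $d(2g-2)$.

The weightings are indexed by $j\in\Z$. They take the value $d$ on the $C_1$-side of $e_0$, and the values $j$ and $4-j$ on the $C_2$-sides of $e_1$ and $e_2$. All of them are twists, since $C_0$ and $C_2$ are rational. We write $X_j,Y_j$ for the corresponding spaces, and $t_i$ for $t_{e_i}$.

By \eqref{eq:y} we have $t_1^j\doteq t_2^{4-j}$ on $X_j^*$. So only $j=1,2,3$ can occur near $\xx$. For these $j$, the set $\Vab$ contains at most the vertex $C_0$, and its equation \eqref{eq:res} involves only $\rho$. By Theorem~\ref{th:local}, up to smooth factors $Y_j$ is the surface
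\[
\Sigma_j:=\overline{\{\,y_0=t_0^dy_1=t_1^jy_2=t_2^{4-j}y_2,\quad t_0t_1t_2\neq0\,\}}\subset\C^3\times\Pb^2 .
\]
The point $t=0$, $[y_0:y_1:y_2]=[0:1:0]$ lies on each $\Sigma_j$, as the arcs below show. For all three values of $j$ it represents the same point $\mathbf{y}\in Y$, namely the differential equal to $\eta_1$ on $C_1$ and to $0$ elsewhere.

\smallskip
\emph{Failure of the Cohen--Macaulay property.} Let $j<j'$, and consider a point of $Y_j\cap Y_{j'}$ near $\mathbf{y}$. If $t_1$ or $t_2$ were non-zero there, both would be, and the two binomial relations would give $(t_1t_2)^{j'-j}\doteq1$. This is impossible near $\xx$. So $t_1=t_2=0$, and then $t_0=0$ because $y_1\neq0$. On the component corresponding to $C_2$, the differential $q$ is a multiple of two differentials with different divisors. So it vanishes there, and $y_2=0$.

Thus $Y_1,Y_2,Y_3$ meet pairwise in codimension at least two near $\mathbf{y}$. By Hartshorne's connectedness theorem \cite{Har}, the spectrum of a Cohen--Macaulay local ring cannot be disconnected by removing a closed subset of codimension at least two. Hence $Y$ is not Cohen--Macaulay at $\mathbf{y}$.

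\smallskip
\emph{Failure of monomial ideals.} Suppose that the identity of $X^*$ extends to a homeomorphism between $Y$ and the blow-up of an ideal generated by monomials near $\xx$. Take a standard affine chart of this blow-up containing $\mathbf{y}$. Its coordinates are Laurent monomials $t^\mu$, $\mu\in\Z^3$. They are continuous on $Y$ near $\mathbf{y}$, and they separate the points of $\hat p^{-1}(\xx)$ near $\mathbf{y}$. Put
\[
\ell^0=(1,0,0),\qquad\ell^1=(6,6d,2d),\qquad\ell^2=(6,3d,3d),\qquad\ell^3=(6,2d,6d).
\]
Let $j\in\{1,2,3\}$ and $c\in\C^*$, and let $\ell=a\ell^j+b\ell^0$ with integers $a>0$ and $b\geq0$. The arc
\[
(t_0,t_1,t_2)=(c\,\varepsilon^{\ell_0},\varepsilon^{\ell_1},\varepsilon^{\ell_2})
\]
lifts to $\Sigma_j$, with $y_2/y_1=c^d\varepsilon^{db}$. If $b>0$ it converges to $\mathbf{y}$, so $\mu\cdot\ell\geq0$ for each coordinate $t^\mu$. Varying $a$ and $b$, we get $\mu\cdot\ell^i\geq0$ for $i=0,1,2,3$. Now
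\[
8\ell^2=12\ell^0+3\ell^1+3\ell^3,
\]
and $\ell^0,\ell^1,\ell^3$ are linearly independent. Hence either $\mu=0$ or $\mu\cdot\ell^2>0$.

For $\ell=\ell^2$ the arc converges to the point $\mathbf{y}_c=[0:1:c^d]$ of $Y_2\cap\hat p^{-1}(\xx)$, and $\mathbf{y}_c\to\mathbf{y}$ as $c\to0$. Every non-constant coordinate $t^\mu$ vanishes at $\mathbf{y}_c$ for all small $c$. So the coordinates do not separate these points, which is a contradiction.
\end{proof}

\end{document}
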